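\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}[0,T]}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bu}{\overline{u}}
\newcommand{\bg}{\overline{\gamma}}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
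\newcommand{\ra}{\rangle}
\begin{document}

\title{Global maximum principle and saddle points for stochastic recursive optimal control under model uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a control problem whose cost is the worst average, over a set of priors, of the initial values of a family of backward stochastic differential equations. Hu and Wang obtained a local maximum principle for it when the control domain is convex. We prove the global maximum principle, with a single worst-case prior, for an arbitrary control domain and a controlled diffusion coefficient. The generator may be Lipschitz in $z$ or, for bounded terminal costs, quadratic in $z$. The coefficients need only have Lipschitz first derivatives in the state, and an example shows that no weaker modulus of continuity suffices. For generators Lipschitz in $z$ we also prove that every optimal control belongs to a saddle point, with no differentiability and no convexity in the control.
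\end{abstract}

\textbf{MSC-classification}: 93E20, 60H10, 49K35

\section{Introduction}

A recursive cost is the initial value of a backward stochastic differential equation (BSDE) driven by a controlled diffusion. When the coefficients are known only up to a parameter $\theta\in\Theta$, one control $u$, with values in a set $U$, steers a whole family of systems:
\begin{align}\label{state}
\begin{cases}
x_\theta(t)=x_0+\int_0^tb_\theta(s,x_\theta(s),u(s))ds+\int_0^t\sigma_\theta(s,x_\theta(s),u(s))dW(s),\\
y_\theta(t)=\varphi_\theta(x_\theta(T))+\int_t^Tf_\theta(s,x_\theta(s),y_\theta(s),z_\theta(s),u(s))ds-\int_t^Tz_\theta(s)dW(s).
\end{cases}
\end{align}
Here $W$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathscr F,\mathbb P)$. Given a set $\cQ$ of priors on $\Theta$, Hu and Wang \cite{HW} proposed to minimize
\begin{align}\label{cost}
J(u)=\sup_{Q\in\cQ}\int_\Theta y_\theta(0)Q(d\theta).
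\end{align}
Their main result \cite[Theorem 3.10]{HW} assumes that $U$ is convex. It gives a worst-case prior $\bQ$ for which the $\bQ$-average of the $u$-derivative of the Hamiltonian satisfies a variational inequality. Convexity is needed both to perturb the control and to select $\bQ$ by a minimax argument on the linearized cost.

This result has been extended to regime switching by Hao, Wen and Xiong \cite{HWX}, to quadratic generators by Hao, Wen and Zhang \cite{HWZ}, and to mean-field systems by He, Luo and Wang \cite{HLW} and by Li, Li and Peng \cite{LLP}. These principles are also local. For non-recursive minimax costs, global principles are due to Vinter \cite{V} in the deterministic case and to Poznyak, Duncan, Pasik-Duncan and Boltyanski \cite{PDPB} for smooth stochastic systems.

For a single model, Peng \cite{P90} treated nonconvex control domains by means of a second-order adjoint equation. Hu \cite{H} found the corresponding principle for recursive costs. Hu, Ji and Xu \cite{HJX} extended it to quadratic generators, and Hu, Li and Wen \cite{HLWen} to convex quadratic generators with unbounded terminal values. In these works the second-order adjoint equation is built from the second derivatives of the coefficients.

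The purpose of this paper is to remove the convexity of $U$ from \cite{HW} and to determine how much smoothness this costs. There are three results.

First, for generators Lipschitz in $z$, the infimum over $u$ and the supremum over $Q$ can be interchanged. Consequently one prior $\bQ$ forms a saddle point with every optimal control (Theorem \ref{saddle}). For quadratic generators this is false, but an exponential version holds.

Second, the global maximum principle holds for arbitrary $U$ as soon as the first derivatives in $(x,y,z)$ are Lipschitz (Theorem \ref{main}). Generalized Hessians then replace second derivatives. We know of no earlier result of this kind under this regularity, even for a single non-recursive model. The theorem covers costs of quadratic growth in $(x,u)$. In the case of a quadratic generator it lets the control act on the $|z|^2$ term, which \cite{HJX,HWZ} exclude.

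Third, the regularity is sharp. With any weaker modulus of continuity, and in particular under the hypotheses of \cite{HW} alone, the global inequality can fail for every choice of the second-order process (Example \ref{sharp}). What remains true for $C^1$ coefficients is Theorem \ref{first}. It contains the theorem of \cite{HW} and lowers the integrability exponent of the controls from $\beta>4$ to the full range $\beta>2$. We do not treat mean-field terms, jumps, or quadratic generators with unbounded terminal values.

Three known ideas enter the proofs. We mix controls by tossing a coin with the initial Brownian increment, as Pfeiffer \cite{Pf} did to prove that the closure of the set of reachable laws is convex. We use the diffuse spike variations of Li and Yong \cite{LY}. Finally, we combine mollification with Ekeland's principle, as Mezerdi \cite{M} did for nonsmooth drifts.

Section 2 sets up the problem. Section 3 proves the three theorems, and Section 4 gives the counterexamples. Standard estimates and two auxiliary lemmas are in the appendices.

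\subsubsection*{Notation.}
The filtration $(\mathscr F_t)$ is the augmented filtration of $W$. We write $\gamma=(x,y,z)\in\R^n\times\R\times\R^d$. The symbols $\nabla$ and $D^2$ refer to $\gamma$, so that $\nabla f=(f_x,f_y,f_z)$. The columns of $\sigma$ are $\sigma^i$, and $b_x,\sigma^i_x$ are Jacobian matrices. Sums over $i$ run from $1$ to $d$. We use the following spaces of progressively measurable processes:
\begin{description}
\item[$\bullet$] $\cM^r$, with norm $\E[\int_0^T|G|^rdt]^{1/r}$;
\item[$\bullet$] $\cH^r$ and $\cH^{1,r}$, with norms $\|(\int_0^T|G|^2dt)^{1/2}\|_{L^r}$ and $\|\int_0^T|G|dt\|_{L^r}$;
\item[$\bullet$] $\cS^r$, consisting of continuous processes, with norm $\|\sup_t|G(t)|\|_{L^r}$;
\item[$\bullet$] $BMO$, with norm $\sup_\tau\|\E[\int_\tau^T|G|^2dt\,|\,\mathscr F_\tau]\|_{L^\infty}^{1/2}$, where $\tau$ runs over stopping times.
\end{description}
For $a\in(1,\infty]$ put $L^{a-}=\bigcap_{1<r<a}L^r$, and similarly for the other scales. Boundedness, convergence, $O(\cdot)$ and $o(\cdot)$ in such a space are meant for each $r<a$. By H\"older's inequality, they are preserved under multiplication by random variables bounded in $L^{\infty-}$.

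Dominated convergence is used in the following form, obtained by passing to subsequences. If $G_j\to G$ in measure and $|G_j|\le g_j$, where $(g_j)$ converges in $L^r$, $\cM^r$, $\cH^r$ or $\cH^{1,r}$, then $G_j\to G$ in that space. The constant $C$ may vary between lines.

\section{Formulation of the problem}

Let $U$ be any nonempty subset of $\R^k$, let $\Theta$ be a Polish space, and fix $x_0\in\R^n$ and $\beta>2$.

\begin{definition}
An admissible control is a $U$-valued process in $\cM^\beta$. We write $\cU$ for the set of these controls, and call $\bu$ optimal if it minimizes \eqref{cost} over $\cU$.
\end{definition}

The next three assumptions are in force throughout. All bounds hold for all values of the variables, with one constant $L>0$.
\begin{description}
\item[(A1)] The functions $b,\sigma,\varphi,f$ are Borel measurable and, for each $t$, continuous in $(\theta,\gamma,u)$. For $\ell=b,\sigma$,
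\[
|\ell_\theta(t,x,u)-\ell_\theta(t,x',u)|\le L|x-x'|,\qquad|\ell_\theta(t,0,u)|\le L(1+|u|).
\]
\item[(A2)] With $\Delta=|\varphi_\theta(x)-\varphi_\theta(x')|+|f_\theta(t,\gamma,u)-f_\theta(t,\gamma',u)|$, one of the following two cases holds.

\textbf{(L)} $|\varphi_\theta(0)|+|f_\theta(t,0,0,0,u)|\le L(1+|u|^2)$ and
\[
\Delta\le L\big((1+|x|+|x'|+|u|)|x-x'|+|y-y'|+|z-z'|\big).
\]
\textbf{(Q)} $|\varphi_\theta(x)|+|f_\theta(t,x,0,0,u)|\le L$ and
\[
\Delta\le L\big(|x-x'|+|y-y'|+(1+|z|+|z'|)|z-z'|\big).
\]
\item[(A3)] $\cQ$ is a nonempty, convex, weakly compact set of Borel probabilities on $\Theta$.
\end{description}
Each maximum principle uses one further assumption.
\begin{description}
\item[(A4)] The coefficients are differentiable in $\gamma$, and for each $(\theta,t)$ the derivatives are continuous in $(\gamma,u)$.
\item[(A5)] The coefficients are differentiable in $\gamma$, and the derivatives are $L$-Lipschitz in $\gamma$.
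\end{description}
To treat the two cases together, we set
\[
\nu=\beta,\ \ \kappa=0,\ \ \psi(y)=y\ \text{ in case (L)};\qquad
\nu=\infty,\ \ \kappa=4L,\ \ \psi(y)=\frac{e^{\kappa y}-1}{\kappa}\ \text{ in case (Q)}.
\]

\begin{remark}\label{compare}{\upshape
Hypotheses (H1)--(H5) of \cite{HW}, together with the boundedness of $\varphi_\theta(0)$ used implicitly there, imply (A1)--(A4) in case (L). We do not need local compactness of $\Theta$ or any continuity of the derivatives in $\theta$. The exponent $\beta=2$ cannot be allowed. Indeed, for $U=\R$, $b=0$, $\sigma=u$, $\varphi=x^2$ and $f=z$, the cost is $\E[e^{W(T)-T/2}x(T)^2]$, which is infinite for some $u\in\cM^2$.}
\end{remark}

\begin{lemma}\label{wp}
For $\theta\in\Theta$ and $u\in\cU$, the system \eqref{state} has a unique solution
\[
\gamma^u_\theta=(x^u_\theta,y^u_\theta,z^u_\theta)\in\mathcal X:=\cS^\beta\times\cS^{\nu/2-}\times\cH^{\nu/2-},
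\]
where $y^u_\theta$ is required to be bounded in case \emph{(Q)}. The map $(\theta,u)\mapsto\gamma_\theta^u\in\mathcal X$ is continuous. It is bounded uniformly in $\theta$ on $\cM^\beta$-bounded sets of controls. In case \emph{(Q)}, $\|y^u_\theta\|_\infty+\|z^u_\theta\|_{BMO}\le C$.
\end{lemma}
\begin{proof}
Only the continuity is not contained in Appendix A. Let $(\theta_j,u_j)\to(\theta,u)$, with states $\gamma_j$ and $\gamma$. For $\ell=b,\sigma$, the process $\ell_{\theta_j}(t,x,u_j)-\ell_\theta(t,x,u)$ tends to $0$ in measure and is bounded by $C(1+|x|+|u|+|u_j|)$. So it tends to $0$ in $\cM^\beta$, and $x_j\to x$ in $\cS^\beta$ by Lemma \ref{sde}.

Taking difference quotients in $(y,z)$, we see that $(y_j-y,z_j-z)$ solves a linear BSDE as in Lemma \ref{lin}, with data
\[
\varphi_{\theta_j}(x_j(T))-\varphi_\theta(x(T)),\qquad f_{\theta_j}(t,x_j,y,z,u_j)-f_\theta(t,x,y,z,u).
\]
By (A2) and dominated convergence, the data tend to $0$ in $L^{\nu/2-}\times\cH^{1,\nu/2-}$. Lemma \ref{lin} gives the claim.
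\end{proof}

In particular, $\theta\mapsto y^u_\theta(0)$ belongs to $C_b(\Theta)$. Hence the set $\cQ^u$ of priors attaining the supremum in \eqref{cost} is nonempty.

\section{Stochastic maximum principle}

We choose the worst-case prior before making any perturbation. All expansions can then be carried out under one fixed measure.

\subsection{Variational inequality}

\begin{theorem}\label{saddle}
Assume \emph{(A1)--(A3)}.
\begin{description}
\item[(i)] If $\bu$ is optimal, there exists $\bQ\in\cQ^{\bu}$ such that
\begin{align}\label{vi}
\int_\Theta\psi\big(y^u_\theta(0)-y^{\bu}_\theta(0)\big)\bQ(d\theta)\ge0\quad\text{for all }u\in\cU.
\end{align}
\item[(ii)] In case \emph{(L)},
\[
\inf_{u\in\cU}J(u)=\max_{Q\in\cQ}\inf_{u\in\cU}\int_\Theta y^u_\theta(0)Q(d\theta).
\]
If $\bQ$ is any maximizer, then $\bu$ is optimal if and only if, for all $Q\in\cQ$ and $u\in\cU$,
\[
\int_\Theta y^{\bu}_\theta(0)Q(d\theta)\le\int_\Theta y^{\bu}_\theta(0)\bQ(d\theta)\le\int_\Theta y^u_\theta(0)\bQ(d\theta).
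\]
\end{description}
\end{theorem}

The following lemma takes the place of the convexity of $U$.

\begin{lemma}\label{mix}
Let $u^1,\dots,u^N\in\cU$, and let $\lambda_1,\dots,\lambda_N\ge0$ have sum $1$. Then
\[
\inf_{u\in\cU}J(u)\le\sup_{Q\in\cQ}\int_\Theta\Psi(\theta)Q(d\theta),\qquad\Psi(\theta):=\psi^{-1}\Big(\sum_{l=1}^N\lambda_l\psi\big(y^{u^l}_\theta(0)\big)\Big).
\]
\end{lemma}
\begin{proof}
For $s\in(0,T)$, choose a partition $A_1,\dots,A_N\in\sigma(W(s))$ of $\Omega$ with $\mathbb P(A_l)=\lambda_l$, and put
\[
u^l_s=u^1\one_{[0,s]}+u^l\one_{(s,T]},\qquad u_s=\sum_l\one_{A_l}u^l_s.
\]
The controls $u^l_s$ agree on $[0,s]$, so $u_s$ is admissible. The family $(u_s)$ is bounded in $\cM^\beta$. By uniqueness,
\[
y^{u_s}_\theta(s)=\sum_l\one_{A_l}y^{u^l_s}_\theta(s).
\]
By Lemma \ref{wp}, the map $(\theta,s)\mapsto y^{u^l_s}_\theta(s)\in L^1$ is continuous on $\Theta\times[0,T]$. Its value at $s=0$ is the constant $y_\theta^{u^l}(0)$. Since $y$ is uniformly bounded in case (Q), in both cases
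\begin{align}\label{mix1}
\psi^{-1}\big(\E[\psi(y^{u_s}_\theta(s))]\big)\to\Psi(\theta)\quad\text{as }s\to0,\text{ uniformly on compact subsets of }\Theta.
\end{align}

We claim that, uniformly in $\theta$,
\begin{align}\label{mix2}
y^{u_s}_\theta(0)\le\psi^{-1}\big(\E[\psi(y^{u_s}_\theta(s))]\big)+o(1).
\end{align}
In case (L), fix $1<r<\min(2,\beta/2)$. The generator along the solution is bounded in $\cM^r$, so $|y^{u_s}_\theta(0)-\E[y^{u_s}_\theta(s)]|\le Cs^{1-1/r}$. In case (Q), the generator along the solution is at most $C+\frac\kappa2|z|^2$. By It\^o's formula, $\exp(\kappa(y^{u_s}_\theta(t)+Ct))$ is then a bounded submartingale, which gives \eqref{mix2} with error $Cs$.

The functions $\theta\mapsto y^{u_s}_\theta(0)$ and $\Psi$ are uniformly bounded, and $\cQ$ is tight by Prokhorov's theorem. So \eqref{mix1} and \eqref{mix2} give $\limsup_{s\to0}J(u_s)\le\sup_{Q}\int\Psi\,dQ$.
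\end{proof}

\begin{proof}[Proof of Theorem \ref{saddle}]
Let $V=\inf J$. We may assume $V>-\infty$, since otherwise there is nothing to prove. Fix $\phi\in C_b(\Theta)$, and let $\mathcal C\subset C_b(\Theta)$ be the convex hull of the functions
\[
g^u(\theta)=\phi(\theta)+\psi\big(y^u_\theta(0)-\phi(\theta)\big),\qquad u\in\cU.
\]
The mean that defines $\Psi$ commutes with translations, and $\psi^{-1}(y)\le y$. Therefore
\[
\Psi=\phi+\psi^{-1}\Big(\sum_l\lambda_l\psi\big(y^{u^l}(0)-\phi\big)\Big)\le\sum_l\lambda_lg^{u^l}.
\]
By Lemma \ref{mix}, $\sup_Q\int g\,dQ\ge V$ for all $g\in\mathcal C$. The pairing is bilinear and separately continuous, and $\cQ$ is compact and convex. Sion's minimax theorem \cite{S} gives $\sup_Q\inf_{g\in\mathcal C}\int g\,dQ\ge V$, and the supremum is attained by upper semicontinuity. Thus, for some $\bQ\in\cQ$,
\begin{align}\label{sion}
\int_\Theta g^ud\bQ\ge V\quad\text{for all }u\in\cU.
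\end{align}

For (i), take $\phi=y^{\bu}(0)$. With $u=\bu$, \eqref{sion} reads $\int\phi\,d\bQ\ge J(\bu)$. So $\bQ\in\cQ^{\bu}$ and $\int\phi\,d\bQ=V$, and \eqref{sion} becomes \eqref{vi}.

For (ii), we have $g^u=y^u(0)$, so \eqref{sion} is the nontrivial half of the minimax equality. If $\bQ$ is a maximizer and $\bu$ is optimal, then $V\le\int y^{\bu}(0)d\bQ\le J(\bu)=V$, which gives both inequalities. Conversely, the two inequalities imply $J(\bu)\le\int y^u(0)d\bQ\le J(u)$.
\end{proof}

\subsection{Adjoint and variational equations}

Fix an optimal control $\bu$, with state $\bg=(\overline x,\overline y,\overline z)$, and a prior $\bQ$ as in Theorem \ref{saddle}(i). From now on we work on $(\Theta\times\Omega,\bQ\otimes\mathbb P)$, with expectation $\bE$ and the completed filtration $\mathcal B(\Theta)\otimes\mathscr F_t$, and we usually drop the index $\theta$. Controls remain independent of $\theta$.

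Martingale representation holds on this space, and so do the results of Appendix A. By Fubini's theorem and uniqueness, the sections of a solution on the product space are the earlier solutions for $\bQ$-a.e.\ $\theta$. This settles measurability in $\theta$. The bounds in Lemma \ref{wp} are uniform in $\theta$, so the continuity in $u$ also carries over. Inequality \eqref{vi} says that $\bu$ minimizes
\[
\cJ(u)=\bE\big[\psi(y^u(0)-\overline y(0))\big].
\]
In this subsection $\overline y(0)$ serves only as a fixed bounded function of $\theta$, and optimality is not used.

Suppose that the coefficients are $C^1$ in $\gamma$, and let $u\in\cU$ have state $\gamma=(x,y,z)$. For a coefficient $\ell$ put
\[
\ell(t)=\ell(t,\gamma(t),u(t)),\qquad\delta\ell(t,v)=\ell(t,\gamma(t),v)-\ell(t).
\]
Derivatives written without arguments are evaluated at $(t,\gamma(t),u(t))$. Following \cite{H}, we introduce the adjoint equations
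\begin{align}
dm&=m\big(f_ydt+f_zdW\big),\qquad m(0)=\psi'(y(0)-\overline y(0)),\label{m}\\
-dp&=\Big(b_x^\top p+\sum_i(\sigma_x^i)^\top q^i+\Lambda^\top\nabla f\Big)dt-\sum_iq^idW^i,\qquad p(T)=\varphi_x(x(T)),\label{p}\\
-dP&=\big(\mathcal L(P,R)+S\big)dt-\sum_iR^idW^i,\qquad P(T)=\Gamma.\label{P}
\end{align}
Here the data $\Gamma$ and $S$ take values in the symmetric $n\times n$ matrices, the $(n+1+d)\times n$ matrix $\Lambda$ is given by
\[
\Lambda\xi=\Big(\xi,\ \la p,\xi\ra,\ \big(\la q^i+(\sigma^i_x)^\top p,\xi\ra\big)_{i\le d}\Big),\qquad\xi\in\R^n,
\]
and
\begin{align*}
\mathcal L(P,R)={}&f_yP+b_x^\top P+Pb_x+\sum_i\big((\sigma_x^i)^\top P\sigma^i_x+(\sigma_x^i)^\top R^i+R^i\sigma_x^i\big)\\
&+\sum_if_{z^i}\big(R^i+(\sigma^i_x)^\top P+P\sigma_x^i\big).
\end{align*}

\begin{lemma}\label{adj}
Equation \eqref{p} has a unique solution in $\cS^{\nu-}\times\cH^{\nu-}$, also when $(\varphi_x(x(T)),f_x)$ is replaced by arbitrary data in $L^{\nu-}\times\cH^{1,\nu-}$. For $(\Gamma,S)\in L^{\nu/2-}\times\cH^{1,\nu/2-}$, equation \eqref{P} has a unique solution in $\cS^{\nu/2-}\times\cH^{\nu/2-}$. Both solutions are continuous linear functions of the data. The bounds are uniform in $u$ and depend on the coefficients only through $L$.
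\end{lemma}
\begin{proof}
Let $d\Phi=b_x\Phi dt+\sum_i\sigma^i_x\Phi dW^i$, with $\Phi(0)$ the identity. Both $\Phi$ and $\Phi^{-1}$ solve linear SDEs with bounded coefficients, so they are bounded in $\cS^{\infty-}$. By It\^o's formula, \eqref{p} and \eqref{P} hold if and only if the entries of
\[
\big(\Phi^\top p,\ \Phi^\top(q^i+(\sigma_x^i)^\top p)\big)\quad\text{and}\quad\big(\Phi^\top P\Phi,\ \Phi^\top(R^i+(\sigma^i_x)^\top P+P\sigma_x^i)\Phi\big)
\]
solve scalar linear BSDEs with coefficients $(f_y,f_z)$ and sources $\Phi^\top f_x$ and $\Phi^\top S\Phi$, respectively. Lemma \ref{lin} applies to these equations.
\end{proof}

For $\gamma'=(x',y',z')$ and $v\in U$, define the Hamiltonians
\begin{align*}
h(t,\gamma',v)&=\la p,b(t,x',v)\ra+\sum_i\la q^i+f_{z^i}p,\sigma^i(t,x',v)\ra+f(t,\gamma',v),\\
H(t,v)&=\la p,\delta b(t,v)\ra+\sum_i\la q^i,\delta\sigma^i(t,v)\ra+f\big(t,x,y,z+\delta\sigma(t,v)^\top p,v\big)-f(t),\\
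H^P(t,v)&=H(t,v)+\frac12\sum_i\la P\delta\sigma^i(t,v),\delta\sigma^i(t,v)\ra.
\end{align*}
In $h$, the factors $p,q,f_z$ are frozen along $(\gamma,u)$.

Lemma \ref{loc} provides stopping times $\tau_N$ and sets $B^u_N=\{t\le\tau_N,\ |u(t)|\le N\}$, independent of $\theta$, which exhaust $[0,T]\times\Omega$. Up to time $\tau_N$ the state has moments of all orders. Let $X=1+\sup_{t\le\tau_N}|x(t)|$. On $B^u_N$ and for $|v|\le N$, (A1) and (A2) give
\begin{align}\label{bound}
\begin{split}
&|\delta b|+|\delta\sigma|\le CX,\qquad|\delta f|\le C(X^2+|y|+|z|+\kappa|z|^2),\\
&|H|\le CX^2(1+|p|^2+|q|+|y|+|z|+\kappa|z|^2),
\end{split}
\end{align}
where $C$ depends on $N$. The last bound lies in $\cH^{1,\nu/2-}$, so its product with $m$ is integrable by Lemma \ref{lin}. Hence, for $P\in\cS^{\nu/2-}$ and a.e.\ $(t,\omega)$, the function
\begin{align}\label{cont}
v\mapsto\int_\Theta m(t)H^P(t,v)\,d\bQ\quad\text{is finite and continuous on }U.
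\end{align}

Now let $u'$ be a second control, with state $\gamma'$. Put $\xi=x'-x$ and
\[
c^0=b(t,x',u')-b(t)-b_x\xi,\qquad c^i=\sigma^i(t,x',u')-\sigma^i(t)-\sigma^i_x\xi,\qquad c=[c^1,\dots,c^d].
\]
Define $(\eta,\zeta)$ and $\Xi$ by
\begin{align}
\gamma'-\gamma&=\Lambda\xi+(0,\eta,\zeta+c^\top p),\label{split}\\
\Xi&=h(t,\gamma',u')-h(t,\gamma,u)-\la\nabla h(t,\gamma,u),\gamma'-\gamma\ra.\nonumber
\end{align}
The variational equation for $(\eta,\zeta)$ is exact.

\begin{lemma}\label{exact}
Suppose that $\delta b(\cdot,u'),\delta\sigma(\cdot,u')\in\cH^{\infty-}$. Then $(\eta,\zeta)\in\cS^{\nu/2-}\times\cH^{\nu/2-}$ and $-d\eta=Fdt-\zeta dW$, where
\begin{align}
\eta(T)&=\varphi(x'(T))-\varphi(x(T))-\la\varphi_x(x(T)),\xi(T)\ra,\nonumber\\
F&=f(t,\gamma',u')-f(t)-\la\nabla f,\Lambda\xi\ra+\la p,c^0\ra+\sum_i\la q^i,c^i\ra.\label{F}
\end{align}
Moreover,
\begin{align}\label{id}
\Big|\cJ(u')-\cJ(u)-\bE\Big[m(T)\eta(T)+\int_0^Tm\,\Xi\,dt\Big]\Big|\le C\kappa\,\bE[|\eta(0)|^2].
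\end{align}
\end{lemma}
\begin{proof}
Lemma \ref{sde} gives $\xi\in\cS^{\infty-}$. Hence $c^0,c\in\cH^{\infty-}$, and the integrability of $(\eta,\zeta)$ follows. It\^o's formula for $\eta=y'-y-\la p,\xi\ra$ gives \eqref{F}. By the definition of $h$,
\[
\Xi=\la p,c^0\ra+\sum_i\la q^i+f_{z^i}p,c^i\ra+f(t,\gamma',u')-f(t)-\la\nabla f,\gamma'-\gamma\ra.
\]
Inserting \eqref{split}, we find $F=f_y\eta+\la f_z,\zeta\ra+\Xi$. By \eqref{dual}, the expectation on the left of \eqref{id} equals $\bE[m(0)\eta(0)]$. Since $\eta(0)=y'(0)-y(0)$, Taylor's formula for $\psi$ yields \eqref{id}.
\end{proof}

We next compute the effect of a spike variation when the coefficients are smooth.

\begin{lemma}\label{spike}
Suppose that the coefficients are $C^3$ in $\gamma$, with bounded second and third derivatives. Let $P$ solve \eqref{P} with
\begin{align}\label{data}
\Gamma=D^2\varphi(x(T)),\qquad S=\Lambda^\top D^2h(t,\gamma,u)\Lambda.
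\end{align}
Let $v\in U$, and let $B\subset B^u_N$ be $(\mathscr F_t)$-progressive. Then there are Borel sets $E_\eps\subset[0,T]$ of measure $\eps T$ such that, with $I=\one_B\one_{E_\eps}$ and $u^\eps=Iv+(1-I)u$,
\[
\lim_{\eps\to0}\frac{\cJ(u^\eps)-\cJ(u)}\eps=\bE\int_0^T\one_B\,mH^P(t,v)dt,\qquad\lim_{\eps\to0}\frac1\eps\E\int_0^TIdt=\E\int_0^T\one_Bdt.
\]
\end{lemma}
\begin{proof}
We may assume $N\ge|v|$, and we omit the argument $(t,v)$. Put $\pi=(0,0,\delta\sigma^\top p)$ and
\[
g=1+|p|+|q|+|f_z||p|+\one_B\big(|\nabla f|+|\nabla f(t,\gamma+\pi,v)|\big)\in\cH^{\nu-}.
\]
The function $h-f$ depends on $\gamma$ only through $x$, and its first three derivatives are bounded by $Cg$. Also $|\Lambda|\le Cg$, and the $x$-block of $\Lambda$ is the identity. Thus $|S|\le Cg^2$, and $P$ is well defined.

We choose $E_\eps$ by Lemma \ref{diffuse} for the processes $\one_B$, $\one_BmH^P$, $\one_B|\delta f|$ and $g^2$. This gives the second limit. By \eqref{bound} and Lemma \ref{loc}, it also gives
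\begin{align}\label{choice}
I\delta f=O(\eps)\ \text{in }\cH^{1,\infty-},\qquad Ig=O(\sqrt\eps)\ \text{in }\cH^{\nu-}.
\end{align}
Since $\int_0^TIdt\le\eps T$, the Cauchy--Schwarz inequality and dominated convergence show that
\begin{align}\label{cs}
(I+\eps)G^\eps=o(\sqrt\eps)\ \text{in }\cH^{1,a-}\quad\text{whenever $G^\eps$ converges in }\cH^{a-}.
\end{align}
We apply Lemma \ref{exact} with $u'=u^\eps$. Below, $K$ denotes random variables, independent of $t$, that stay bounded in $L^{\infty-}$ as $\eps\to0$.

{\bf Step 1 (The forward equation).} By Lemma \ref{sde} and \eqref{bound}, $\xi=O(\sqrt\eps)$ in $\cS^{\infty-}$. Moreover $|c^0-I\delta b|+|c-I\delta\sigma|\le C(|\xi|^2+I|\xi|)$. Therefore
\begin{align}\label{fw}
|\xi|\le K\sqrt\eps,\qquad|c-I\delta\sigma|\le K\sqrt\eps(I+\sqrt\eps),\qquad|c^0|+|c|\le K(I+\eps).
\end{align}

{\bf Step 2 (The backward equation).} Let
\begin{align}\label{mean}
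\widetilde D=(\widetilde f_x,\widetilde f_y,\widetilde f_z)=\int_0^1\nabla f\big(t,\gamma+\lambda(\gamma'-\gamma),u^\eps\big)d\lambda.
\end{align}
The pair $(\widetilde f_y,\widetilde f_z)$ satisfies the hypothesis of Lemma \ref{lin} uniformly in $\eps$. By Lemma \ref{wp}, $\widetilde D\to\nabla f$ in measure. By (A2) and dominated convergence, $\widetilde f_x\to f_x$ in $\cH^{\nu-}$ and $(\widetilde f_y,\widetilde f_z)\to(f_y,f_z)$ in $\cH^{\infty-}$.

We have $f(t,\gamma',u^\eps)-f(t)=I\delta f+\la\widetilde D,\gamma'-\gamma\ra$. So \eqref{split} and \eqref{F} give
\[
F-\widetilde f_y\eta-\la\widetilde f_z,\zeta\ra=I\delta f+\la\Lambda^\top(\widetilde D-\nabla f),\xi\ra+\la p,c^0\ra+\sum_i\la q^i+\widetilde f_{z^i}p,c^i\ra.
\]
Every term on the right is $o(\sqrt\eps)$ in $\cH^{1,\nu-}$. For the first, use \eqref{choice}. For the second, use \eqref{fw} and $\Lambda^\top(\widetilde D-\nabla f)\to0$ in $\cH^{1,\nu-}$. For the others, use \eqref{fw} and \eqref{cs}. As $|\eta(T)|\le K\eps$, Lemma \ref{lin} yields
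\begin{align}\label{bw}
(\eta,\zeta)=o(\sqrt\eps)\quad\text{in }\cS^{\nu-}\times\cH^{\nu-}.
\end{align}
Put $e=(0,\eta,\zeta+(c-I\delta\sigma)^\top p)$ and $w=\Lambda\xi+e$. Then $\gamma'-\gamma=I\pi+w$, and
\begin{align}\label{ew}
e=o(\sqrt\eps),\qquad Iw=o(\sqrt\eps)\qquad\text{in }\cH^{\nu-}.
\end{align}

{\bf Step 3 (The $\Xi$-term).} On $\{I=0\}$, we expand $h-f$ to second order in $\xi$. We expand $f$ to second order in $\Lambda\xi$, and then to first order in $e$. This gives
\begin{align*}
\big|\Xi-\tfrac12\la S\xi,\xi\ra\big|&\le C\big(g|\xi|^3+|\Lambda\xi|^2\min(1,|\Lambda\xi|)+|\Lambda\xi||e|+|e|^2\big)\\
&\le K\big(\eps g^2\min(1,\sqrt\eps g)+\sqrt\eps g|e|+|e|^2\big).
\end{align*}
On $\{I=1\}$, we use the identity $H=h(t,\gamma+\pi,v)-h(t,\gamma,u)-\la\nabla h(t,\gamma,u),\pi\ra$ to get
\[
|\Xi-H|=\big|h(t,\gamma+\pi+w,v)-h(t,\gamma+\pi,v)-\la\nabla h(t,\gamma,u),w\ra\big|\le C(g|w|+|w|^2).
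\]
In addition, $I|\la S\xi,\xi\ra|\le K\eps Ig^2$. By \eqref{choice}, \eqref{ew} and dominated convergence,
\[
\Xi=IH+\tfrac12\la S\xi,\xi\ra+o(\eps)\quad\text{in }\cH^{1,\nu/2-}.
\]
Also $|\eta(T)-\frac12\la\Gamma\xi(T),\xi(T)\ra|\le K\eps^{3/2}$. Thus \eqref{id}, \eqref{bw} and the integrability of $m$ give
\begin{align}\label{pre}
\cJ(u^\eps)-\cJ(u)=\bE\Big[\tfrac12m(T)\la\Gamma\xi(T),\xi(T)\ra+\int_0^Tm\big(IH+\tfrac12\la S\xi,\xi\ra\big)dt\Big]+o(\eps).
\end{align}

{\bf Step 4 (The quadratic terms).} By It\^o's formula, $\la P\xi,\xi\ra$ solves a linear BSDE with coefficients $(f_y,f_z)$ and source
\[
\la S\xi,\xi\ra-\sum_i\la Pc^i,c^i\ra-2\la P\xi,c^0\ra-2\sum_i\la(R^i+P\sigma^i_x+f_{z^i}P)\xi,c^i\ra.
\]
By \eqref{fw}, this differs from $\la S\xi,\xi\ra-I\sum_i\la P\delta\sigma^i,\delta\sigma^i\ra$ by at most
\[
K\sqrt\eps\,(I+\eps)\big(|R|+(1+|f_z|)|P|\big),
\]
which is $o(\eps)$ in $\cH^{1,\nu/2-}$ by \eqref{cs}. Since $\xi(0)=0$, formula \eqref{dual} turns \eqref{pre} into
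\[
\cJ(u^\eps)-\cJ(u)=\bE\int_0^TI\,mH^Pdt+o(\eps).
\]
The choice of $E_\eps$ now gives the first limit.
\end{proof}

\subsection{Maximum principle}

Let $\ell$ be a function with Lipschitz gradient. Its generalized Hessian $\partial^2\ell(\gamma)$, introduced in \cite{HSN}, is the convex hull of all limits of $D^2\ell(\gamma_j)$, where $\gamma_j\to\gamma$ and $\nabla\ell$ is differentiable at each $\gamma_j$. It is a nonempty compact convex set of symmetric matrices. It equals $\{D^2\ell(\gamma)\}$ if $\ell\in C^2$.

Let $\chi_\rho$ be a standard even mollifier supported in the ball of radius $\rho$. The Hessian of $\ell*\chi_\rho$ at a point is an average of Hessians of $\ell$ within distance $\rho$ of that point. Hence
\begin{align}\label{usc}
\operatorname{dist}\big(D^2(\ell*\chi_{\rho_j})(\gamma_j),\partial^2\ell(\gamma)\big)\to0\quad\text{if }\gamma_j\to\gamma\text{ and }\rho_j\to0.
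\end{align}

From here on, $m,p,q,\Lambda,h,H$ are those associated with $\bu$. In particular $m(0)=1$. The following is the main result.

\begin{theorem}\label{main}
Assume \emph{(A1)--(A3)} and \emph{(A5)}. Let $\bu$ be optimal, and let $\bQ\in\cQ^{\bu}$ be as in Theorem \ref{saddle}(i). Then there exist $(\Gamma,S)\in L^{\nu/2-}\times\cH^{1,\nu/2-}$ with
\begin{align}\label{incl}
\Gamma_\theta\in\partial^2\varphi_\theta(\overline x_\theta(T)),\qquad S_\theta(t)\in\Lambda_\theta(t)^\top\,\partial^2h_\theta(t,\bg_\theta(t),\bu(t))\,\Lambda_\theta(t)\quad\text{a.e.},
\end{align}
such that the solution $P$ of \eqref{P} satisfies, $dt\times d\mathbb P$-a.e.,
\begin{align}\label{mp}
\int_\Theta m_\theta(t)\Big(H_\theta(t,v)+\frac12\sum_i\la P_\theta(t)\delta\sigma^i_\theta(t,v),\delta\sigma^i_\theta(t,v)\ra\Big)\bQ(d\theta)\ge0\quad\text{for all }v\in U.
\end{align}
If the coefficients are $C^2$ in $\gamma$, then $(\Gamma,S)$ is given by \eqref{data}. In case \emph{(L)}, one prior $\bQ$ serves for all optimal controls.
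\end{theorem}
\begin{proof}
The last two assertions follow from \eqref{incl} and Theorem \ref{saddle}(ii). We prove \eqref{incl} and \eqref{mp} in four steps.

{\bf Step 1 (Smooth approximating problems).} For $\ell=b,\sigma,\varphi,f$ and $\rho\le1$, let $\ell^\rho=\ell*\chi_\rho$, the convolution being in $\gamma$. These coefficients satisfy (A1) and (A2) with a constant independent of $\rho$. By (A5) and the evenness of $\chi_\rho$,
\begin{align}\label{moll}
|\ell^\rho-\ell|\le C\rho^2,\qquad|\nabla\ell^\rho-\nabla\ell|\le C\rho,\qquad|D^2\ell^\rho|\le C,\qquad|D^3\ell^\rho|\le C/\rho.
\end{align}
Comparing the equations as in Lemma \ref{wp}, we see that the mollified and the original states differ by $O(\rho^2)$ in $\mathcal X$, uniformly on $\cM^\beta$-bounded sets of controls.

Equip $\mathcal V_j=\{u\in\cU:|u-\bu|\le j\}$ with the metric $\mathbf d(u,u')=\E\int_0^T\one_{\{u\ne u'\}}dt$. This space is complete, because a sequence with summable successive distances is a.e.\ eventually constant. Convergence in $\mathcal V_j$ implies convergence in $\cM^\beta$.

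Let $\cJ_j$ be the functional $\cJ$ for the coefficients $\ell^{\rho_j}$, with $\psi$ and $\overline y(0)$ unchanged. We choose $\rho_j\le1/j$ so that $|\cJ_j-\cJ|\le4^{-j}/2$ on $\mathcal V_j$. Then $\cJ_j$ is continuous on $\mathcal V_j$, and $\cJ_j(\bu)\le\inf_{\mathcal V_j}\cJ_j+4^{-j}$. Ekeland's principle \cite{E} yields $u_j\in\mathcal V_j$ with
\[
\mathbf d(u_j,\bu)\le2^{-j},\qquad\cJ_j(u)\ge\cJ_j(u_j)-2^{-j}\mathbf d(u,u_j)\quad\text{for all }u\in\mathcal V_j.
\]
We attach the index $j$ to all objects built from $\ell^{\rho_j}$ and $u_j$, with $(\Gamma_j,S_j)$ given by \eqref{data}.

Fix $v\in U$ and a progressive set $B\subset B^{u_j}_N\cap\{|v-\bu|\le j\}$. The perturbations of $u_j$ in Lemma \ref{spike} belong to $\mathcal V_j$. Hence
\[
\bE\int_0^T\one_B\big(m_jH_j^{P_j}(t,v)+2^{-j}\big)dt\ge0.
\]
Since $B$ and $N$ are arbitrary,
\begin{align}\label{mpj}
\int_\Theta m_jH_j^{P_j}(t,v)\,d\bQ\ge-2^{-j}\quad\text{a.e. on }\{|v-\bu|\le j\}.
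\end{align}

{\bf Step 2 (First-order quantities).} We have $\E\int_0^T|u_j-\bu|^rdt\le j^r2^{-j}$, so $u_j-\bu\to0$ in $\cM^{\infty-}$. By the Borel--Cantelli lemma, for a.e.\ $(t,\omega)$ we have $u_j=\bu$ for all large $j$. By Step 1 and Lemma \ref{wp}, $\gamma_j\to\bg$ in $\mathcal X$.

On $\{u_j=\bu\}$, the first derivatives along $(\gamma_j,u_j)$ differ from those along $(\bg,\bu)$ by at most $C(\rho_j+|\gamma_j-\bg|)$. By dominated convergence, $b_x,\sigma_x^i,f_y,f_z$ and the products of these that occur in \eqref{p} and \eqref{P} converge in $\cH^{\infty-}$. Likewise $f_x$ converges in $\cH^{\nu-}$, and $\varphi_x(x(T))$ converges in $L^{\nu-}$.

By Lemma \ref{adj}, $(p_j,q_j)$ is bounded in $\cS^{\nu-}\times\cH^{\nu-}$. Move the differences of the coefficients into the source. Then $(p_j,q_j)$ solves the limiting equation \eqref{p} with data that converge in $L^{\nu-}\times\cH^{1,\nu-}$ to those of $(p,q)$. Therefore
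\[
(p_j,q_j)\to(p,q)\quad\text{in }\cS^{\nu-}\times\cH^{\nu-}.
\]
The exponential formula for $m_j$ shows that $m_j\to m$ uniformly in probability. With the uniform bound of Lemma \ref{lin}, we obtain
\begin{align}\label{mconv}
m_j\to m\quad\text{in }\cS^{r}\text{ for some $r$ with }\frac1r+\frac2\nu<1.
\end{align}

{\bf Step 3 (Second-order quantities).} Pass to a subsequence along which the convergences of Step 2 hold a.e. By \eqref{moll},
\[
D^2h_j(t,\gamma_j,u_j)-D^2\big(h(t,\cdot,\bu)*\chi_{\rho_j}\big)(\gamma_j)\to0\quad\text{and}\quad\Lambda_j\to\Lambda\quad\text{a.e.}
\]
By \eqref{usc}, the distances from $\Gamma_j$ and $S_j$ to the compact convex sets in \eqref{incl} tend to $0$ a.e. Moreover,
\[
|\Gamma_j|\le C,\qquad|S_j|\le C\big(1+|p_j|^2+|q_j|^2+|f_{z,j}||p_j|\big),
\]
and the last bound converges in $\cH^{1,\nu/2-}$. In particular $(\Gamma_j,S_j)$ is uniformly integrable.

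By the theorems of Dunford--Pettis and Mazur, there are finite convex combinations $\sum_{l\ge j}\lambda_{jl}(\Gamma_l,S_l)$ that converge a.e.\ to some $(\Gamma,S)$. The distance to a convex set is a convex function, so \eqref{incl} holds. By dominated convergence, the combinations also converge in $L^{\nu/2-}\times\cH^{1,\nu/2-}$. Let $P$ solve \eqref{P} with data $(\Gamma,S)$.

By Lemma \ref{adj}, $(P_j,R_j)$ is bounded in $\cS^{\nu/2-}\times\cH^{\nu/2-}$. By Step 2, $(\mathcal L_j-\mathcal L)(P_j,R_j)\to0$ in $\cH^{1,\nu/2-}$. So $(P_j,R_j)$ solves the limiting equation \eqref{P} with data $(\Gamma_j,S_j+o(1))$. The solution map is linear and continuous, whence
\begin{align}\label{Pconv}
\sum_{l\ge j}\lambda_{jl}P_l\to P\quad\text{in }\cS^{\nu/2-}.
\end{align}

{\bf Step 4 (The inequality).} Fix $v\in U$ and a large $N\ge|v|$. Let $\tau_N$ be the stopping time associated with $\bu$, and put
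\[
B=B^{\bu}_N\cap\{u_j=\bu\text{ for all }j\ge N\}.
\]
Along $\overline x$, the coefficients of the SDEs for $x_j$ and $\overline x$ differ by at most
\[
C\rho_j^2+C(1+|\overline x|+|\bu|+|u_j-\bu|)\one_{\{u_j\ne\bu\}}.
\]
Restricted to $[0,\tau_N]$, this tends to $0$ in $\cH^{\infty-}$ by Lemma \ref{loc}. So $\sup_{t\le\tau_N}|x_j-\overline x|\to0$ in $L^{\infty-}$, and then also $\sup_t\one_B|\delta\sigma_j-\delta\sigma|\to0$ in $L^{\infty-}$.

On $B$, the process $H_j(\cdot,v)$ tends to $H(\cdot,v)$ in measure. For $j\ge N$ it obeys \eqref{bound} with $\gamma_j,p_j,q_j$ and the present $\tau_N$, and that bound converges in $\cH^{1,\nu/2-}$. Hence $\one_B(H_j-H)\to0$ in $\cH^{1,\nu/2-}$. Together with \eqref{mconv} and the bound on $P_j$, this gives
\[
\one_B\big(m_jH_j^{P_j}-mH^{P_j}\big)\to0\quad\text{in }L^1(dt\times d\bQ\times d\mathbb P).
\]
Since $H^P$ is affine in $P$, \eqref{Pconv} shows that $\one_B\sum_l\lambda_{jl}m_lH_l^{P_l}\to\one_BmH^P$ in the same space.

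For $j\ge2N$, inequality \eqref{mpj} holds a.e.\ on $B$. Therefore $\int_\Theta mH^P(t,v)d\bQ\ge0$ a.e.\ on $B$. As $N\to\infty$, the sets $B$ increase to a set of full measure. Finally, let $v$ run through a countable dense subset of $U$ and use \eqref{cont} to obtain \eqref{mp}.
\end{proof}

\begin{remark}{\upshape
For one model and $C^2$ coefficients, \eqref{mp} is the inequality of \cite{H,HJX}. The condition $|f(t,\gamma,u)-f(t,\gamma,u')|\le L(1+|y|+|z|)$ of \cite{HJX} is not needed here, because a diffuse spike makes $\int_{E_\eps}|z|^2dt$ of order $\eps$ in every $L^r$. For example, $f=\frac12u|z|^2$ with bounded $U\subset\R$ is allowed. Case (L) includes indefinite linear quadratic problems with arbitrary control constraints.}
\end{remark}

\subsection{First-order conditions}

Without (A5), two consequences of \eqref{mp} that do not involve $P$ remain true, with the same prior.

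\begin{theorem}\label{first}
Assume \emph{(A1)--(A4)}. Let $\bu$ be optimal, let $\bQ$ be as in Theorem \ref{saddle}(i), and let $v\in U$.
\begin{description}
\item[(i)] We have $\int_\Theta m_\theta(t)H_\theta(t,v)\bQ(d\theta)\ge0$ a.e.\ on the set
\[
D_v=\{(t,\omega):\delta\sigma_\theta(t,v)=0\text{ for $\bQ$-a.e. }\theta\}.
\]
\item[(ii)] Suppose that $U$ is convex, that the coefficients are differentiable in $u$, that $b$ and $\sigma$ are $L$-Lipschitz in $u$, and that
\[
|f_\theta(t,\gamma,u)-f_\theta(t,\gamma,u')|\le L(1+|\gamma|^2+|u|^2+|u'|^2)|u-u'|.
\]
Then
\[
\int_\Theta m_\theta(t)\la\partial_uh_\theta(t,\bg_\theta(t),\bu(t)),v-\bu(t)\ra\bQ(d\theta)\ge0,\quad dt\times d\mathbb P\text{-a.e.}
\]
\end{description}
\end{theorem}
\begin{proof}
Take $N\ge|v|$ and a progressive set $B\subset B_N^{\bu}$. For (i), require $B\subset D_v$ and put $u^\eps=\bu+\one_B\one_{E_\eps}(v-\bu)$, with $E_\eps$ chosen by Lemma \ref{diffuse} for $\one_B|\delta f(\cdot,v)|$ and $\one_BmH(\cdot,v)$. For (ii), put $u^\eps=\bu+\eps\one_B(v-\bu)$.

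In both cases, by \eqref{bound} and Lemma \ref{loc}, $\delta b(\cdot,u^\eps)$ and $\delta f(\cdot,u^\eps)$ are $O(\eps)$ in $\cH^{1,\infty-}$, and $\delta\sigma(\cdot,u^\eps)$ is $O(\eps)$ in $\cH^{\infty-}$. We use Lemma \ref{exact} with $u=\bu$ and $u'=u^\eps$. By Lemma \ref{sde}, $\xi=O(\eps)$ in $\cS^{\infty-}$. In the notation \eqref{mean}, $(y'-\overline y,z'-\overline z)$ solves the linear BSDE with coefficients $(\widetilde f_y,\widetilde f_z)$ and source $\delta f(t,u^\eps)+\la\widetilde f_x,\xi\ra$. By Lemma \ref{lin}, $\gamma'-\bg=O(\eps)$ in $\cH^{\nu-}$ and $\eta(0)=O(\eps)$ in $L^2$. Now
\[
\Xi-\delta h(t,u^\eps)=\Big\la\int_0^1\nabla h\big(t,\bg+\lambda(\gamma'-\bg),u^\eps\big)d\lambda-\nabla h(t,\bg,\bu),\ \gamma'-\bg\Big\ra.
\]
By (A4) and dominated convergence, the first factor tends to $0$ in $\cH^{\nu-}$. So the product is $o(\eps)$ in $\cH^{1,\nu/2-}$. In the same way $\eta(T)=o(\eps)$ in $L^{\nu/2-}$. From \eqref{id} and $\cJ(u^\eps)\ge\cJ(\bu)$ we obtain
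\[
\liminf_{\eps\to0}\frac1\eps\,\bE\int_0^Tm\,\delta h(t,u^\eps)dt\ge0.
\]
In (i), $\delta h(t,v)=H(t,v)$ a.e.\ on $B$, so the limit is $\bE\int_0^T\one_BmH(t,v)dt$. In (ii), the limit is $\bE\int_0^T\one_Bm\la\partial_uh,v-\bu\ra dt$ by dominated convergence. Since $B$ and $N$ are arbitrary, both assertions follow.
\end{proof}

\begin{remark}{\upshape
By Remark \ref{compare}, part (ii) contains \cite[Theorem 3.10]{HW}. If $\sigma$ does not depend on $u$, part (i) is the global maximum principle for $C^1$ coefficients and arbitrary $U$.}
\end{remark}

\section{Two counterexamples}

In this section $n=d=k=1$, $T=1$ and $x_0=0$. We first show that the Lipschitz condition in (A5) cannot be replaced by any weaker modulus of continuity, even for one non-recursive model.

\begin{example}\label{sharp}{\upshape
Let $\bo$ be a concave modulus of continuity with $\bo(r)/r\to\infty$ as $r\to0$. The function $r^{-1}\int_0^r\bo(s)ds$ is concave and lies between $\bo/2$ and $\bo$. So we may assume that $\bo$ is $C^1$ on $(0,\infty)$. Then $\bo'$ is nonincreasing and $\bo'(0+)=\infty$. Let $\Theta$ be a point, let $U=[-1,1]$, and take
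\[
b=0,\qquad\sigma=u,\qquad\varphi(x)=\int_0^{|x|}\bo(r)dr,\qquad f=-\frac14u^2\bo'(|u|),
\]
with $f=0$ at $u=0$. As $r\bo'(r)\le\bo(r)$, the function $f$ is continuous. Thus (A1)--(A4) hold in case (L), and $\varphi_x$ has modulus $2\bo$.

We claim that $\bu=0$ is optimal. For $\rho>0$, let $\varphi_\rho(x)=\int_0^{|x|}(\bo(r+\rho)-\bo(\rho))dr$. Then $0\le\varphi_\rho\le\varphi$ and $\varphi_\rho''(x)=\bo'(|x|+\rho)$. For all $x$ and $u$,
\[
\varphi_\rho(x)+\tfrac12u^2\varphi_\rho''(x)\ge\tfrac12u^2\bo'(|u|+\rho).
\]
Indeed, the second term alone suffices if $|x|\le|u|$, and the first alone suffices if $|x|>|u|$. It\^o's formula for $(1+t)\varphi_\rho(x(t))$ then gives, for every control,
\[
2\E[\varphi(x(1))]\ge2\E[\varphi_\rho(x(1))]\ge\frac12\E\int_0^1u^2\bo'(|u|+\rho)dt.
\]
Letting $\rho\downarrow0$, we find $J(u)\ge0=J(0)$.

Along $\bu$ we have $m=1$ and $p=q=0$. Hence, for $v\ne0$,
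\[
H^P(t,v)=\frac{v^2}2\Big(P(t)-\frac12\bo'(|v|)\Big).
\]
This is negative for small $v$, whatever the real number $P(t)$ is. So \eqref{mp} fails for every process $P$. For $\bo(r)=r^\alpha$ with $0<\alpha<1$, we have $f=-\frac\alpha4|u|^{1+\alpha}$, and the example satisfies all of (H1)--(H5) in \cite{HW}.}
\end{example}

The second example shows that Theorem \ref{saddle}(ii) does not extend to case (Q), and that the convexity of $\cQ$ is needed in Theorem \ref{main}.

\begin{example}{\upshape
Let $\Theta=\{1,2\}$, and let $\cQ$ consist of all probabilities on $\Theta$. Take $U=[0,1]$, $b=u$, $\sigma=0$ and $f=z^2/2$. Choose smooth compactly supported functions with $\varphi_1(x)=\log(1+x)$ and $\varphi_2(x)=\log(2-x)$ on $[0,1]$. With $a=\E\int_0^1u\,dt\in[0,1]$, the costs are $y_1(0)=\log(1+a)$ and $y_2(0)=\log(2-a)$. Hence $\inf J=\log\frac32$, whereas
\[
\max_{\lambda\in[0,1]}\min_{a\in[0,1]}\big(\lambda\log(1+a)+(1-\lambda)\log(2-a)\big)=\frac12\log2<\log\frac32.
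\]
So there is no saddle point, although Theorem \ref{main} applies.

Along the optimal control $\bu=\frac12$ we have $m_\theta=1$, $p_1=\frac23$ and $p_2=-\frac23$. Inequality \eqref{mp} therefore holds only for $\bQ=(\frac12,\frac12)$. If $\cQ$ is replaced by the set of the two Dirac measures, then $J$ is unchanged, but no prior in $\cQ$ satisfies \eqref{mp}.}
\end{example}

\appendix
\section{SDEs and BSDEs}

We collect the known results used above. The coefficients are progressively measurable and may be random. The constants depend only on $T$, the dimensions, the exponents and the bound $C_0$.

\begin{lemma}[\cite{Z}]\label{sde}
Let $r\ge2$, and let $b$ and $\sigma$ be $C_0$-Lipschitz in $x$. If the right side below is finite, the equation $dx=b(t,x)dt+\sigma(t,x)dW$ has a unique solution, and
\[
\|x\|_{\cS^r}\le C\big(\|x(0)\|_{L^r}+\|b(\cdot,0)\|_{\cH^{1,r}}+\|\sigma(\cdot,0)\|_{\cH^r}\big).
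\]
\end{lemma}

\begin{lemma}[\cite{BDHPS,Ko,Z}]\label{bsde}
Consider the scalar equation $-dy=f(t,y,z)dt-z\,dW$ with $y(T)$ given.
\begin{description}
\item[(i)] Let $r>1$, and let $f$ be $C_0$-Lipschitz in $(y,z)$. If the right side below is finite, there is a unique solution in $\cS^r\times\cH^r$, and
\[
\|y\|_{\cS^r}+\|z\|_{\cH^r}\le C\big(\|y(T)\|_{L^r}+\|f(\cdot,0,0)\|_{\cH^{1,r}}\big).
\]
\item[(ii)] Let $|y(T)|+|f(t,0,0)|\le C_0$ and
\[
|f(t,y,z)-f(t,y',z')|\le C_0\big(|y-y'|+(1+|z|+|z'|)|z-z'|\big).
\]
Then there is a unique solution with $y$ bounded and $z\in\cH^2$, and $\|y\|_\infty+\|z\|_{BMO}\le C$.
\end{description}
\end{lemma}

By the energy inequalities \cite{Ka}, bounded subsets of $BMO$ are bounded in $\cH^{\infty-}$. The linear BSDE with coefficients $(\alpha,\mu)$ and source $F$ is
\[
-dY=\big(\alpha Y+\la\mu,Z\ra+F\big)dt-Z\,dW.
\]

\begin{lemma}\label{lin}
Let $|\alpha|\le C_0$. Suppose either that $|\mu|\le C_0$ and $a\in(1,\infty]$, or that $\|\mu\|_{BMO}\le C_0$ and $a=\infty$. For data $(Y(T),F)\in L^{a-}\times\cH^{1,a-}$, the linear BSDE has a unique solution in $\cS^{a-}\times\cH^{a-}$. For each $r\in(1,a)$ there is $r'\in[r,a)$, depending only on $r$ and $C_0$, such that
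\[
\|Y\|_{\cS^r}+\|Z\|_{\cH^r}\le C\big(\|Y(T)\|_{L^{r'}}+\|F\|_{\cH^{1,r'}}\big).
\]
If $dm=m(\alpha dt+\mu dW)$ and $|m(0)|\le C_0$, then $\|m\|_{\cS^{r_0}}\le C$ for some $r_0=r_0(a,C_0)$ with $1/r_0+1/a<1$, and
\begin{align}\label{dual}
\E[m(0)Y(0)]=\E\Big[m(T)Y(T)+\int_0^TmF\,dt\Big].
\end{align}
\end{lemma}
\begin{proof}
For bounded $\mu$, the estimates are Lemmas \ref{sde} and \ref{bsde}(i). For $\mu\in BMO$, they are \cite[Corollary 9 and Theorem 10]{BC} and the reverse H\"older inequality \cite{Ka}. Formula \eqref{dual} follows from It\^o's formula, since $m(Z+Y\mu)\in\cH^1$.
\end{proof}

\section{The auxiliary lemmas}

For $u\in\cU$, let $M(t)=\E[\int_0^T|u(s)|^\beta ds\,|\,\mathscr F_t]$, a continuous martingale. For integers $N>M(0)$, set
\[
\tau_N=\inf\{t:M(t)\ge N\}\wedge T,\qquad B^u_N=\{(t,\omega):t\le\tau_N,\ |u(t)|\le N\}.
\]

\begin{lemma}\label{loc}
The sets $B^u_N$ increase to a set of full measure. The state $(x,y,z)$ of $u$ satisfies $x(\cdot\wedge\tau_N),\,y(\cdot\wedge\tau_N)\in\cS^{\infty-}$. Moreover, $z\one_{[0,\tau_N]}$ and $u\one_{[0,\tau_N]}$ belong to $\cH^{\infty-}$.
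\end{lemma}
\begin{proof}
The first assertion holds because the paths of $M$ are bounded. Write $\tau=\tau_N$. Since $\int_0^\tau|u|^\beta dt\le M(\tau)\le N$, the assertion on $u$ is clear, and the one on $x$ follows from Lemma \ref{sde}. In case (Q), the rest follows from Lemma \ref{bsde}(ii).

In case (L), multiply the equations on $[\tau,T]$ by the indicator of an arbitrary event known at time $\tau$, and apply Lemmas \ref{sde} and \ref{bsde}(i). This gives
\[
|y(\tau)|^{\beta/2}\le C\big(1+|x(\tau)|^\beta+M(\tau)\big).
\]
Thus $y(\tau)\in L^{\infty-}$. Also $f(t,x,0,0,u)\one_{[0,\tau]}\in\cH^{1,\infty-}$. It remains to apply Lemma \ref{bsde}(i) on $[0,\tau]$ with every $r$.
\end{proof}

The last lemma is a form of the construction in \cite{LY}.

\begin{lemma}\label{diffuse}
Given finitely many processes $G_l\in\cH^{1,a_l-}$ with $a_l\in(1,\infty]$, there are Borel sets $E_\eps\subset[0,T]$, $0<\eps<1$, of measure $\eps T$, such that for each $l$,
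\[
\frac1\eps\int_{E_\eps}G_l\,dt\to\int_0^TG_l\,dt\quad\text{in }L^{a_l-}\text{ as }\eps\to0.
\]
\end{lemma}
\begin{proof}
Divide $[0,T]$ into $j$ equal intervals, and let $E_{\eps,j}$ consist of the initial fraction $\eps$ of each. For fixed $\eps$, the functions $\eps^{-1}\one_{E_{\eps,j}}$ converge weakly$^*$ to $1$ in $L^\infty(0,T)$ as $j\to\infty$. Hence $\eps^{-1}\int_{E_{\eps,j}}G_l\,dt\to\int_0^TG_l\,dt$ almost surely. These variables are dominated by $\eps^{-1}\int_0^T|G_l|dt$, so the convergence also holds in the metrizable space $L^{a_l-}$. Choose $j=j(\eps)$ for which all the distances are at most $\eps$.
\end{proof}

\end{document}
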